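\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Convergence factor of GMRES for multilevel Toeplitz matrices]
{Asymptotic convergence factor of GMRES for non-normal multilevel Toeplitz matrices and the amoeba spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Laurent polynomial $h(z)=\sum_{k\in\Z^d}a_kz^k$ and a bounded domain $\Omega\subset\R^d$, we study GMRES for the non-normal matrices
\[
T_L=(a_{x-y})_{x,y\in L\Omega\cap\Z^d}.
\]
In dimensions two and three, for a large class of symbols and for domains such as balls, we prove that the residuals for a random right-hand side satisfy
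\[
\lim_{t\to\infty}\liminf_{L\to\infty}\|r_{\lfloor tL\rfloor}\|^{1/(tL)}
=\lim_{t\to\infty}\limsup_{L\to\infty}\|r_{\lfloor tL\rfloor}\|^{1/(tL)}=e^{-g(0)},
\]
where $g$ is the Green function of the support of the measure with logarithmic potential
\[
\Phi(\lambda)=\min_{\mu\in\R^d}\int_{\T^d}\log|h(e^{\mu+i\theta})-\lambda|\,d\theta .
\]
This determines the rate of the second, faster phase of GMRES convergence for such matrices. The lower bound holds in every dimension $d\ge2$. No random perturbation of $T_L$ is used, and the hypothesis on the domain cannot be dropped: for one nine-point stencil the factor is $2/3$ on a disc and at most $1/2$ on a square.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Saad and Schultz \cite{SS}, GMRES has been a standard method for large non-symmetric linear systems $Tx=b$. With initial guess $0$ and $\|b\|=1$, its $n$th residual satisfies
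\begin{equation}\label{gmres}
\|r_n\|=\min_{\deg p\le n,\ p(0)=1}\|p(T)b\|\ \le\ \psi_n:=\min_{\deg p\le n,\ p(0)=1}\|p(T)\|,
\end{equation}
where $\psi_n$ is the ideal GMRES value of \cite{GT}. When $T$ is normal and its eigenvalues fill a compact set with Green function $g$, the residual decreases by a factor of about $e^{-g(0)}$ per step until $n$ becomes comparable to the size of $T$; see \cite{DTT,BK}.

For non-normal matrices much less is known. The eigenvalues alone put no restriction on the convergence curve \cite{GPS}, and the bounds based on eigenvectors, the numerical range or pseudospectra can each be far from the truth \cite{Em}. A basic test case is given by the matrices
\begin{equation}\label{T}
T_L=(a_{x-y})_{x,y\in\Lambda_L},\qquad \Lambda_L=L\Omega\cap\Z^d,\qquad L=1,2,\dots,
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain, $d\ge2$, and the symbol $h(z)=\sum_ka_kz^k$ is a Laurent polynomial with complex coefficients. They arise when a convection-diffusion operator with constant coefficients is discretized at a fixed mesh P\'eclet number. In such problems GMRES is observed to converge slowly for a number of steps of order $L$, and then to enter a faster second phase.

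Ernst \cite{Er} and Liesen and Strako\v s \cite{LS} studied this behaviour for a model problem on a square with the flow parallel to a side, where $T_L$ splits into tridiagonal Toeplitz blocks; in particular, \cite{LS} explains the length of the first phase. For a single tridiagonal block precise results are available \cite{LS1,LZ}, and we refer to \cite{CS} for recent work. To our knowledge, the rate of the second phase has not been determined for general stencils, or for domains on which the variables cannot be separated. This is the problem considered here.

Let $d\theta$ be the Haar probability measure on $\T^d=(\R/2\pi\Z)^d$, and for $\mu\in\R^d$, $\lambda\in\C$ define
\begin{equation}\label{Phi}
\begin{gathered}
h_\mu(\theta):=\sum_ka_ke^{k\cdot(\mu+i\theta)},\qquad
R(\lambda,\mu):=\int_{\T^d}\log|h_\mu(\theta)-\lambda|\,d\theta,\\
\Phi(\lambda):=\min_{\mu\in\R^d}R(\lambda,\mu).
\end{gathered}
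\end{equation}
Thus $R(\lambda,\cdot)$ is the Ronkin function of $h-\lambda$. We always assume
\begin{itemize}
\item[${\bf (h)}$:] The origin is an interior point of the Newton polytope $\mathcal N:={\rm conv}\{k:a_k\ne0\}$, and there is no $\mu\in\R^d$ such that $h_\mu=q(f)$ with $q$ a polynomial and $f$ a real-valued trigonometric polynomial.
\end{itemize}
The second requirement excludes the symbols that are Hermitian up to a diagonal similarity, and polynomials in such symbols. It holds automatically if $\mathcal N\neq-\mathcal N$.

We will see that $\Phi$ is the logarithmic potential of a compactly supported probability measure $\sigma$. We call $\Sigma:=\supp\sigma$ the \emph{amoeba spectrum}, and we denote by $g$ the Green function, with pole at $\infty$, of the unbounded component $\mathcal U$ of $\C\setminus\Sigma$.

For $d=1$, $\sigma$ is the limiting eigenvalue distribution of $T_L$, by the theorems of Schmidt--Spitzer \cite{ScS} and Hirschman \cite{Hi}. For $d\ge2$, it was introduced by Wang, Song and Wang \cite{WSW}, who conjectured that it plays the same role when the shape of $\Omega$ is generic. For special shapes the spectrum is different; see \cite{ZYF,XXH}. We are not aware of a proof of this conjecture, and our results do not depend on it.

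We call a vector $\nu\in\R^d$ \emph{irrational} if $k\cdot\nu\ne0$ for all $k\in\Z^d\setminus\{0\}$. Our condition on the shape is
\begin{itemize}
\item[${\bf (\Omega)}$:] $\Omega$ is a bounded Lipschitz domain, $\partial\Omega$ is $C^1$ on a relatively open set $\Gamma$ of full surface measure, and the outward unit normal $\nu(y)$ is irrational for almost every $y\in\Gamma$.
\end{itemize}
This holds for domains with real-analytic boundary, for convex $C^2$ domains with positive Gauss curvature, and for convex polytopes whose facets have irrational normals. To keep the eigenvalues of $T_L$ away from $0$, we will also use the coercivity condition
\begin{itemize}
\item[${\bf (h_+)}$:] $\re(e^{i\alpha}h_\mu)>0$ on $\T^d$ for some $\alpha\in\R$ and $\mu\in\R^d$.
\end{itemize}

From now on, $r_n$ and $\psi_n$ refer to $T=T_L$ and to a right-hand side $b_L$ that is uniformly distributed on the real or the complex unit sphere. Our main result is the following.

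\begin{theorem}\label{main}
Suppose that ${\bf (h)}$, ${\bf (h_+)}$ and ${\bf (\Omega)}$ hold. Suppose also that either $d=2$, or $d=3$ and $\Omega$ is a convex polyhedron or a convex $C^2$ domain with positive Gauss curvature. Then $g(0)>0$, and for each $\epsilon>0$ there is $C_\epsilon$ with the following property. For every $t>0$, almost surely, for all large $L$ and all $n\le tL$,
\begin{equation}\label{two}
e^{-ng(0)-\epsilon L}\le\|r_n\|\le\psi_n\le e^{-n(g(0)-\epsilon)+C_\epsilon L}.
\end{equation}
In particular, almost surely,
\[
\lim_{t\to\infty}\liminf_{L\to\infty}\|r_{\lfloor tL\rfloor}\|^{1/(tL)}
=\lim_{t\to\infty}\limsup_{L\to\infty}\|r_{\lfloor tL\rfloor}\|^{1/(tL)}=e^{-g(0)}.
\]
\end{theorem}

So typical, worst-case and ideal GMRES have the same convergence factor, and it is the same for all these domains. For $d=2$ the upper bound in \eqref{two} holds on every bounded Lipschitz domain, and therefore the domains satisfying ${\bf(\Omega)}$ are the slowest ones. Example 2 in Section 5 shows that a square can be strictly faster, so the analysis of a separable model problem may give a rate that no curved domain attains.

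The main step is the next theorem, which holds in every dimension. It says that polynomials of degree $O(L)$ see all of $\Sigma$, as they would if $\Sigma$ were contained in the spectrum of $T_L$. We write $\|p\|_K=\max_K|p|$.

\begin{theorem}\label{key}
Let $d\ge2$, and suppose that ${\bf (h)}$ and ${\bf (\Omega)}$ hold. Then for any $t,\epsilon>0$, almost surely, for all large $L$,
\[
\|p(T_L)\|\ge\|p(T_L)b_L\|\ge e^{-\epsilon L}\|p\|_\Sigma\quad\mbox{for every polynomial $p$ with }\deg p\le tL.
\]
\end{theorem}

The parameter $\mu$ enters because $T_L$ is similar to
\begin{equation}\label{tilt}
T_L^\mu:=\big(a_{x-y}e^{\mu\cdot(x-y)}\big)_{x,y\in\Lambda_L},
\end{equation}
through a diagonal matrix with condition number at most $e^{L|\mu|\,{\rm diam}\,\Omega}$. We show that if $\mu$ is close to a minimizer in \eqref{Phi}, then the number of very small singular values of $T_L^\mu-\lambda$ is only a small multiple of $L^{d-1}$. This is where irrational normals are needed. It follows that the normalized log-determinant of $T_L-\lambda$ is close to $\Phi(\lambda)$ wherever the resolvent is at most exponentially large in $L$. Potential theory then shows that the points where the resolvent is larger than this control polynomials as well as $\Sigma$ does.

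We stress what is not proved here. We do not determine the eigenvalue distribution of $T_L$. The lower bound concerns $n=O(L)$, with an arbitrarily large constant, and says nothing about the superlinear regime $n\asymp L^d$ of \cite{BK}. The upper bound is not proved for $d\ge4$.

The tools taken from elsewhere are cited where they are used. In addition, Lemma \ref{half} is a relative of Coburn's lemma \cite{Co}, and its proof uses the Jensen inequality on ordered groups in the spirit of Helson and Lowdenslager \cite{HL}. The reduction to half-spaces follows the method of limit operators \cite{RRS}, and the removal of outlying eigenvalues by a polynomial factor is a standard device in the analysis of GMRES \cite{CIKM}.

Section 2 collects the properties of $\Phi$. Section 3 treats the small singular values and the determinant, and Section 4 the resolvent. Theorems \ref{key} and \ref{main} are proved in Section 5. Throughout,
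\[
N:=|\Lambda_L|\sim|\Omega|L^d,\qquad \kappa:=\max\{|k|:a_k\neq0\},\qquad\rho:=1+\sum_k|a_k|,
\]
so that $\|T_L\|\le\rho-1$, and $C$ denotes constants independent of $L$.

\section{On the quantity $\min_\mu R(\lambda,\mu)$}

The function $R$ is convex in $\mu$, and $R(\lambda,\mu)\ge\log|a_k|+k\cdot\mu$ for each vertex $k$ of $\mathcal N$; see \cite{PR}. It is jointly continuous, since the Mahler measure is continuous on polynomials of bounded degree \cite{Bo}. By ${\bf(h)}$ it grows at least linearly in $|\mu|$, uniformly in $\lambda$. Hence, for small $\xi\in\R^d$,
\[
\Phi_\xi(\lambda):=\min_\mu\,[R(\lambda,\mu)-\xi\cdot\mu]
\]
is finite and continuous, and the set $\mathcal M(\lambda)$ of minimizers of $R(\lambda,\cdot)$ is compact and convex.

Kiselman's minimum principle \cite{Ki} states that if a plurisubharmonic function of $(\lambda,\zeta)\in\C\times\C^d$ does not depend on ${\rm Im}\,\zeta$, then its infimum over $\zeta$ is subharmonic or identically $-\infty$. Applying it to $R(\lambda,\re\zeta)-\xi\cdot\re\zeta$, we see that $\Phi_\xi$, and in particular $\Phi=\Phi_0$, is subharmonic. We set $\sigma:=\frac1{2\pi}\Delta\Phi$.

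We call $(\lambda,\mu)$ \emph{admissible} if $h_\mu-\lambda$ has a continuous logarithm on $\T^d$. This is an open condition.

\begin{lemma}\label{adm}
The pair $(\lambda,\mu)$ is admissible if and only if $\mu$ is an interior point of $\mathcal M(\lambda)$. In this case $\lambda\notin\Sigma$.
\end{lemma}

\begin{proof}
This is essentially in \cite{PR}. If $h_\mu-\lambda$ has no zeros, then by the argument principle $R(\lambda,\cdot)$ is affine near $\mu$, and its gradient is the vector of winding numbers. So for an admissible pair, $R(\lambda,\cdot)$ is constant near $\mu$, and by convexity $\mu$ is interior to $\mathcal M(\lambda)$. Moreover $\Phi=R(\cdot,\mu)$ near $\lambda$, and this function is harmonic there.

Conversely, suppose that $R(\lambda,\cdot)$ is constant on an open set $O$. The Laplacian of $\zeta\mapsto R(\lambda,\re\zeta)$ is the average, over imaginary translations, of the nonnegative measure $\Delta\log|h(e^\zeta)-\lambda|$. So this measure vanishes on $O+i\R^d$, and $h(e^\zeta)-\lambda$ has no zeros there. The winding numbers vanish because the gradient does.
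\end{proof}

The pair $(\lambda,0)$ is admissible for $|\lambda|>\rho-1$, so $\Phi(\lambda)=\log|\lambda|+o(1)$ at infinity. Thus $\sigma$ is a probability measure supported in $\{|\lambda|\le\rho-1\}$. Since its potential is continuous, it charges no polar set, and $\Sigma$ is not polar. We extend $g$ in the usual way to a nonnegative subharmonic function on $\C$, which vanishes on $\C\setminus\mathcal U$ outside a polar set. We recall the Bernstein--Walsh inequality \cite[Theorem 5.5.7]{Ra}:
\begin{equation}\label{BW}
|p(\lambda)|\le\|p\|_\Sigma\,e^{g(\lambda)\deg p}\quad\mbox{ for all }\lambda\in\C.
\end{equation}

\begin{lemma}\label{dom}
Let $v$ be subharmonic in $\C$, with $v(\lambda)\le\log^+|\lambda|+C$ and $v\le0$ $\sigma$-almost everywhere. If $v(\lambda)>0$, then $(\lambda,\mu)$ is admissible for some $\mu$. In particular, $v\le0$ everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
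Fix a unit vector $\xi$ and a small $s>0$, and put
\[
w:=\tfrac12(\Phi_{s\xi}+\Phi_{-s\xi})+\frac s\kappa\,v .
\]
Testing with a point of $\mathcal M(\lambda)$ gives $\Phi_{s\xi}+\Phi_{-s\xi}\le2\Phi$, so $w\le\Phi$ $\sigma$-almost everywhere. For $|\lambda|\ge1$ and $\mu=\pm\kappa^{-1}\xi\log|\lambda|$ we have $|h_\mu-\lambda|\le\rho|\lambda|$, whence
\[
\Phi_{\pm s\xi}(\lambda)\le(1-s/\kappa)\log|\lambda|+\log\rho .
\]
Therefore $w\le\log^+|\lambda|+C$. By the domination principle \cite[Lemma 6.5]{BT}, a subharmonic function of this growth which is at most $\Phi$ almost everywhere with respect to $\Delta\Phi$ is at most $\Phi$ everywhere. Hence
\[
\frac{2v(\lambda)}\kappa\le\frac{\Phi(\lambda)-\Phi_{s\xi}(\lambda)}s+\frac{\Phi(\lambda)-\Phi_{-s\xi}(\lambda)}s .
\]
As $s\to0$, the right side tends to $\max_{\mathcal M(\lambda)}\xi\cdot\mu-\min_{\mathcal M(\lambda)}\xi\cdot\mu$. So if $v(\lambda)>0$, the convex set $\mathcal M(\lambda)$ has positive width in every direction, and hence an interior point. Now apply Lemma \ref{adm}.
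\end{proof}

Taking $v=g$, we find that $g$ vanishes on $\Sigma$, so that it is continuous, and that every $\lambda\in\mathcal U$ belongs to an admissible pair. Thus $\mathcal U$ is the unbounded component of the set of all $\lambda$ that belong to an admissible pair. This describes $g$ without reference to $\Phi$.

\begin{lemma}\label{diff}
There is a finite set $\mathcal E\subset\C$ such that, for $\lambda\notin\mathcal E$,
\begin{enumerate}
\item[{\rm(1)}] $R(\lambda,\cdot)$ is of class $C^1$ in $\R^d$;
\item[{\rm(2)}] for almost every $\mu$, $\lambda$ is a regular value of $h_\mu:\T^d\to\R^2$ (possibly not attained).
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ has finitely many critical values on $(\C^*)^d$. Any other $\lambda$ is a regular value of $(\mu,\theta)\mapsto h_\mu(\theta)$, and (2) follows from the parametric form of Sard's theorem. We prove (1) in two steps.

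{\bf Step 1.} We show that $h=q(f)$, where $q$ is a polynomial and $f$ is a Laurent polynomial such that $f-w$ is irreducible for all but finitely many $w\in\C$.

By the Bertini--Krull theorem (see \cite{Bod}), every nonconstant rational function can be written as $q(f)$, with $q$ a rational function of one variable and $f=f_1/f_2$ in lowest terms, in such a way that $f_1-wf_2$ is irreducible for all but finitely many $w$. After a M\"obius change of variable, $q$ has a pole at $\infty$. Since $h$ has no poles in $(\C^*)^d$, neither has $f$, and so $f$ is a Laurent polynomial. If $q$ had a finite pole $w_1$, then $f-w_1$ would have no zeros in $(\C^*)^d$. It would then be a monomial and $\mathcal N$ would be a segment, contrary to ${\bf(h)}$.

Write $f=\sum c_kz^k$. The polynomial $h-\lambda$ is a constant times a product of factors $f-w$. So these factors have Newton polytope $\mathcal N'=\mathcal N/\deg q$, and (1) will follow from the next step.

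{\bf Step 2.} We show that the Ronkin function of $f-w$ is $C^1$ for all but finitely many $w$.

Suppose that $f-w$ is irreducible and that its Ronkin function is not $C^1$. By convexity, some partial derivative, say the first, fails to exist at some point $\mu$. Put $Q(z)=f(e^\mu z)-w=\sum Q_kz^k$ and $Q^*(z)=\sum\overline{Q_k}z^{-k}$, so that $Q^*=\overline Q$ on the unit torus. By Jensen's formula in $z_1$ and dominated convergence, $Q(\cdot,z')$ has a zero on the unit circle for all $z'$ in a subset of positive measure of the unit torus in $\C^{d-1}$. The resultant of $Q$ and $Q^*$ with respect to $z_1$ vanishes on this set, and so it vanishes identically. Both polynomials are irreducible, so $Q^*=\gamma z^{-m}Q$ for some $m\in\Z^d$ and $\gamma\in\C$. That is,
\begin{equation}\label{inv}
\overline{Q_k}=\gamma\,Q_{m-k}\quad\mbox{for all }k,\quad\mbox{ and hence }|\gamma|=1.
\end{equation}
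If $m=0$, then $\gamma^{1/2}Q$ is real on the unit torus, which contradicts ${\bf(h)}$.

Suppose that $m\ne0$. The point $m/2$ is the centre of symmetry of $\mathcal N'$, so $m$ does not depend on $w$. For each vertex $k$ of $\mathcal N'$, both $k$ and $m-k$ are nonzero, and \eqref{inv} gives $(2k-m)\cdot\mu=\log|c_{m-k}/c_k|$. The vectors $2k-m$ span $\R^d$. Hence $\mu$, and then $\gamma$, do not depend on $w$ either. Finally, \eqref{inv} with $k=0$ reads $\overline{c_0-w}=\gamma c_me^{m\cdot\mu}$, which leaves only one value of $w$.
\end{proof}

\section{On the small singular values of $T_L^\mu-\lambda$}

Given $(\lambda,\mu)$, let $P$ denote the convolution operator on $\Z^d$ with symbol $h_\mu-\lambda$:
\[
Pu(x)=\sum_ka_ke^{k\cdot\mu}u(x-k)-\lambda u(x).
\]
We begin with a uniqueness result in an irrational half-space.

\begin{lemma}\label{half}
Let $\lambda\notin\mathcal E$ and $|\nabla_\mu R(\lambda,\mu)|<\delta$. Let $\ell(x)=\ell_0+x\cdot\nu$, where $\ell_0\in\R$ and $\nu$ is an irrational unit vector. Suppose that $Pu=f$ on $\Z^d$, where
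\[
\supp u\subset\{\ell\le0\},\quad \frac u{1+|\ell|}\in l^2(\Z^d),\qquad
\supp f\subset\{\delta\le\ell\le\kappa\},\quad f\in l^2(\Z^d).
\]
Then $u=f=0$.
\end{lemma}

\begin{proof}
For $s>0$ put $\hat u_s(\theta)=\sum_xu(x)e^{s\ell(x)+ix\cdot\theta}$, and define $\hat f_s$ in the same way. These functions belong to $L^2(\T^d)$, and
\begin{equation}\label{fac}
\log|\hat f_s|=\log|\hat u_s|+\pi_s,\qquad\pi_s:=\log|h_{\mu+s\nu}-\lambda|\in L^1(\T^d).
\end{equation}
Fix $s>0$ so small that $R(\lambda,\mu+2s\nu)-R(\lambda,\mu+s\nu)<\delta s$, and define
\[
\Pi F(\theta):=\frac1\pi\int_\R F(\theta+y\nu)\frac{s\,dy}{s^2+y^2}.
\]
This is a positive contraction on $L^1(\T^d)$ that preserves integrals, and it multiplies $e^{ix\cdot\theta}$ by $e^{-s|x\cdot\nu|}$. Since $\nu$ is irrational,
\begin{equation}\label{erg}
\Pi^jF\to\int F\,d\theta\quad\mbox{in }L^1\mbox{ as }j\to\infty,\mbox{ for every }F\in L^1(\T^d).
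\end{equation}

We claim that, almost everywhere,
\begin{equation}\label{jen}
\log|\hat u_{2s}|\le\Pi\log|\hat u_s|,\qquad\log|\hat f_s|\le\Pi\log|\hat f_{2s}|-\delta s,
\end{equation}
the value $-\infty$ being allowed. To see this, truncate $u$ to a finite set. Then $F(\zeta)=\sum u(x)e^{\zeta\ell(x)+ix\cdot\theta}$ is bounded and analytic for $\re\zeta\ge s$, and $|F(s+iy)|=|\hat u_s(\theta+y\nu)|$. For $\eta>0$ the function $\log(\eta+|F|)$ is bounded and subharmonic there, so
\[
\log(\eta+|\hat u_{2s}|)\le\Pi\log(\eta+|\hat u_s|).
\]
This inequality passes to $L^2$ limits, which removes the truncation, and letting $\eta\downarrow0$ gives the first part of \eqref{jen}. The second part follows in the same way from $\sum f(x)e^{\zeta(\ell(x)-\delta)+ix\cdot\theta}$ in the half-plane $\re\zeta\le2s$.

Let $\varphi=\log|\hat u_s|$, so that $\varphi^+\in L^1$. By \eqref{fac} and \eqref{jen},
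\[
\varphi\le\Pi^2\varphi+\phi,\qquad\mbox{where }\ \phi:=\Pi\pi_{2s}-\pi_s-\delta s,\quad\int\phi\,d\theta<0.
\]
Iterating, we obtain $\varphi\le\Pi^{2m}\varphi^++\sum_{j<m}\Pi^{2j}\phi$. By \eqref{erg}, the right side divided by $m$ tends in $L^1$ to a negative constant. So the right side tends to $-\infty$ almost everywhere along a subsequence. Hence $\hat u_s=0$.
\end{proof}

In the rest of this section we assume ${\bf(\Omega)}$. Let $\tau_L$ be the signed distance to $\partial(L\Omega)$, negative inside, and let
\[
B_L:=\{x\in\Z^d:0\le\tau_L(x)\le\kappa\}.
\]
If $u$ is supported in $\Lambda_L$, then $Pu$ is supported in $\Lambda_L\cup B_L$. Since $\Omega$ is Lipschitz,
\begin{equation}\label{layer}
\#\{x\in\Z^d:-j\le\tau_L(x)\le\kappa+2\}\le CjL^{d-1}\quad\mbox{for }j\ge1.
\end{equation}
Since $\Gamma$ is $C^1$, whenever $y_L\in\partial\Omega$ and $y_L\to y\in\Gamma$, we have
\begin{equation}\label{blow}
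\tau_L(Ly_L+x)\to x\cdot\nu(y)\quad\mbox{locally uniformly in }x\in\R^d.
\end{equation}

\begin{lemma}\label{geo}
There is $C_0=C_0(\Omega,\kappa)$ with the following property. For each $\delta=1/(8m)$, $m\in\mathbb N$, there is a compact set $\Gamma'\subset\Gamma$, on which the normal is everywhere irrational, such that
\[
B_L':=\{x\in B_L:\ \tau_L(x)>\delta,\ \dist(x,L\Gamma')\le\kappa+1\}
\]
satisfies $|B_L\setminus B'_L|\le C_0\delta L^{d-1}$ for all large $L$.
\end{lemma}

\begin{proof}
If $\nu$ is irrational, the numbers $k\cdot\nu$ with $k\in\Z^d$ are dense in $\R$. By inner regularity there are finitely many disjoint compact sets $\Gamma_i\subset\Gamma$, consisting of points with irrational normal, and vectors $k_{ij}\in\Z^d$, such that
\[
|k_{ij}\cdot\nu(y)-j/m|<1/(4m)\quad\mbox{for }y\in\Gamma_i,\ 1\le j\le m,
\]
and such that the complement of $\Gamma':=\bigcup\Gamma_i$ in $\partial\Omega$ has measure less than $\delta$. In the rest of the proof, $C$ depends only on $\Omega$ and $\kappa$.

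If $x\in B_L$ and $\dist(x,L\Gamma')>\kappa+1$, then the unit ball about a nearest point of $\partial(L\Omega)$ misses $L\Gamma'$. Each such ball contains boundary measure at least $1/C$, and these balls have bounded overlap. So there are at most $C\delta L^{d-1}$ such $x$.

Now let $x\in B_L$, $\tau_L(x)\le\delta$ and $\dist(x,L\Gamma_i)\le\kappa+1$. By \eqref{blow} and compactness, $|\tau_L(x+k_{ij})-j/m|<1/(2m)$ for large $L$. Hence the point $x+k_{ij}$ determines $j$. It also determines $i$, since the distances between the sets $L\Gamma_i$ tend to infinity. So $(x,j)\mapsto x+k_{ij}$ is an injection into $\{|\tau_L|\le2\}$, and by \eqref{layer} there are at most $CL^{d-1}/m$ such $x$.
\end{proof}

In the next result and its application, $L$ may run through a subsequence.

\begin{proposition}\label{count}
Let $\delta=1/(8m)$, let $\lambda\notin\mathcal E$ be a regular value of $h_\mu$, and suppose that $|\nabla_\mu R(\lambda,\mu)|<\delta$. Let $\lambda_L\to\lambda$, and let $m_L(s)$ be the number of singular values of $A_L:=T_L^\mu-\lambda_L$ that are less than $s$. Then there is a constant $K$ such that, for all large $L$,
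\begin{enumerate}
\item[{\rm(1)}] $m_L(s)\le|B_L|+KNs$ for every $s>0$;
\item[{\rm(2)}] $m_L(L^{-2d-1})\le(C_0+2)\delta L^{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $d\theta$ under $h_\mu$ has a bounded density near the regular value $\lambda$. So $\int|h_\mu-\lambda_L|^{-1}d\theta\le K$ for some $K$ and all large $L$. Let $P_L$ be the convolution operator with symbol $h_\mu-\lambda_L$, and let
\[
G(x,y):=\int_{\T^d}\frac{e^{-i(x-y)\cdot\theta}}{h_\mu(\theta)-\lambda_L}\,d\theta .
\]
Then $u=GP_Lu$ for finitely supported $u$. Since $G$ is an integral of matrices of rank one, for finitely supported multipliers $\alpha,\beta$ we have the trace norm bound
\begin{equation}\label{tr}
\|\alpha G\beta\|_{\rm tr}\le K\|\alpha\|_{l^2}\|\beta\|_{l^2}.
\end{equation}
We write $\Lambda=\Lambda_L$ and $B=B_L$. Let $W(s)$ be the span of the right singular vectors of $A_L$ with singular value less than $s$.

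{\bf Step 1.} We prove (1).

The vectors $u\in W(s)$ with $P_Lu=0$ on $B$ form a space of dimension at least $m_L(s)-|B|$, and they satisfy $u=1_\Lambda G1_\Lambda A_Lu$. So $1_\Lambda G1_\Lambda$ has at least that many singular values of size at least $1/s$. Now use \eqref{tr}.

{\bf Step 2.} We pass from $W:=W(L^{-2d-1})$ to functions on $B$.

For $u\in W$ put $f=1_BP_Lu$, so that $P_Lu=f+A_Lu$. By \eqref{tr},
\[
\|u\|\le CL^d\big(\|f\|+L^{-2d-1}\|u\|\big).
\]
Hence, for large $L$, we have $\|u\|\le CL^d\|f\|$, the map $u\mapsto f$ is injective, and
\begin{equation}\label{err}
\|P_Lu-f\|+\|u-1_\Lambda Gf\|\le CL^{-1}\|f\| .
\end{equation}
Let $\omega=1_\Lambda/(1+|\tau_L|)$. Summing \eqref{layer} over dyadic layers gives $\|\omega\|_{l^2}^2\le CL^{d-1}$, and so $\|\omega G1_B\|_{\rm tr}\le CL^{d-1}$. Therefore $\omega G1_B$ has norm at most $C/\delta$ on a subspace $Y\subset l^2(B)$ of codimension at most $\delta L^{d-1}$.

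{\bf Step 3.} We prove (2).

Suppose that (2) fails for infinitely many $L$. By Lemma \ref{geo} and Step 2, the functions $f$ that come from $W$, belong to $Y$ and vanish outside $B_L'$ form a space of dimension at least $\delta L^{d-1}$. The orthogonal projection onto this space has a diagonal entry of size at least $\delta L^{d-1}/|B|\ge\delta/C$. So there are a point $x_L\in B'_L$ and a function $f_L$ in this space, coming from some $u_L\in W$, with
\[
\|f_L\|=1,\qquad|f_L(x_L)|^2\ge\delta/C,\qquad\|\omega u_L\|\le C/\delta+1 .
\]
By \eqref{blow}, along a subsequence, $\tau_L(x_L+x)\to\ell(x)=\ell_0+x\cdot\nu(y)$ for some $\ell_0\in\R$ and $y\in\Gamma'$. Along a further subsequence, $u_L(x_L+\cdot)$ and $f_L(x_L+\cdot)$ converge pointwise to functions $u$ and $f$. By \eqref{err}, Fatou's lemma and the definition of $B_L'$, they satisfy all the hypotheses of Lemma \ref{half}. But $f(0)\ne0$, a contradiction.
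\end{proof}

We can now compare $\Phi$ with the subharmonic function
\[
\Phi^L(\lambda):=N^{-1}\log|\det(T_L-\lambda)|.
\]

\begin{theorem}\label{det}
Let $\mathcal K\subset\C\setminus\mathcal E$ be compact and let $\beta,\eta>0$. Then, for all large $L$ and all $\lambda\in\mathcal K$,
\begin{enumerate}
\item[{\rm(1)}] $\Phi^L(\lambda)<\Phi(\lambda)+\eta$;
\item[{\rm(2)}] if $\|(T_L-\lambda)^{-1}\|\le e^{\beta L}$, then $\Phi^L(\lambda)>\Phi(\lambda)-\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By compactness and the continuity of $\Phi$, it suffices to consider a sequence $\lambda_L\to\lambda\in\mathcal K$. Fix $\mu$, let $s_j$ be the singular values of $A_L=T_L^\mu-\lambda_L$, and define $m_L$ as above. Since $T_L^\mu$ is similar to $T_L$, for $0<\gamma<1$ we have
\begin{equation}\label{split}
\Phi^L(\lambda_L)=\frac1N\sum_j\log\max\{s_j,\gamma\}-\frac1N\int_0^\gamma m_L(s)\frac{ds}s .
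\end{equation}
For every continuous $F$,
\[
\frac1N\sum_jF(s_j^2)\to\int F(|h_\mu-\lambda|^2)\,d\theta .
\]
Indeed, for a polynomial $F$ all but $O(L^{d-1})$ diagonal entries of $F(A_L^*A_L)$ equal $\int F(|h_\mu-\lambda_L|^2)\,d\theta$, and the general case follows by approximation. So the first term of \eqref{split} tends to $\int\log\max\{|h_\mu-\lambda|,\gamma\}\,d\theta$. Taking $\mu\in\mathcal M(\lambda)$ and letting $\gamma\to0$, we obtain (1).

For (2), fix $\mu_*\in\mathcal M(\lambda)$ and $\delta=1/(8m)$. By Lemma \ref{diff} there is $\mu$ with $|\mu-\mu_*|\le1$ to which Proposition \ref{count} applies. By the remark after \eqref{tilt}, every $s_j$ is at least $e^{-\beta'L}$, where $\beta'=\beta+(|\mu_*|+1)\,{\rm diam}\,\Omega$ does not depend on $\delta$. Splitting the integral at $L^{-2d-1}$ gives
\[
\int_0^\gamma m_L(s)\frac{ds}s\le(C_0+2)\delta\beta'L^d+(2d+1)|B_L|\log L+KN\gamma .
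\]
Hence
\[
\liminf_{L\to\infty}\Phi^L(\lambda_L)\ge\Phi(\lambda)-(C_0+2)\delta\beta'/|\Omega|-K\gamma .
\]
Let $\gamma\to0$ and then $\delta\to0$.
\end{proof}

\section{On the resolvent of $T_L$}

\subsection{The set where the resolvent is large}
For $\beta>0$ consider the compact set
\[
Z_L(\beta):=\{\lambda:\ |\lambda|\le\rho,\ \|(T_L-\lambda)^{-1}\|\ge e^{\beta L}\},
\]
which by convention contains the eigenvalues of $T_L$.

\begin{proposition}\label{norming}
Assume ${\bf(\Omega)}$, and let $t,\beta,\epsilon>0$. Then, for all large $L$,
\[
\|p\|_\Sigma\le e^{\epsilon L}\|p\|_{Z_L(\beta)}\quad\mbox{whenever }\deg p\le tL.
\]
\end{proposition}

\begin{proof}
Suppose not. Then along a subsequence there are polynomials $p_L$ of degree at most $tL$ such that $v_L:=L^{-1}\log|p_L|$ satisfies
\[
\max_\Sigma v_L=\epsilon,\qquad v_L\le0\ \mbox{ on }Z_L(\beta).
\]
By \eqref{BW}, $v_L\le\epsilon+tg$. By the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorems 3.2.12 and 3.2.13]{Ho}, we may assume that $v_L\to v$ in $L^1_{\rm loc}$, where $v\le\epsilon+tg$ is subharmonic and $\max_\Sigma v\ge\epsilon$. We will show that $v\le0$ $\sigma$-almost everywhere. This contradicts Lemma \ref{dom}, applied to $v/t$.

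Let $\chi\ge0$ be smooth, with compact support in $\{|\lambda|<\rho\}\setminus\mathcal E$. The measure $\Delta v_L$ has mass at most $2\pi t$, and $|\nabla v_L(\lambda)|\le L^{-1}\sum|\lambda-z_j|^{-1}$, where the $z_j$ are the zeros of $p_L$. So the measures $\Delta(\chi v_L)$ have total variation at most a constant $C_\chi$, and they converge weakly to $\Delta(\chi v)$. We also note that, for a continuous subharmonic function $w$,
\begin{equation}\label{green}
\int w\,\Delta(\chi v_L)=\int\chi v_L\,\Delta w ,
\end{equation}
and likewise for $v$. This follows by mollifying $v_L$ or $v$ and using monotone convergence on the right.

Fix $\eta>0$ and put $w_L:=\max\{\Phi^L,\Phi-\eta\}$. This function is continuous and subharmonic. For large $L$, Theorem \ref{det}(1) gives $|w_L-\Phi|\le\eta$ on $\supp\chi$. By Theorem \ref{det}(2), near each point of $\supp\chi\setminus Z_L(\beta)$ the function $w_L$ equals $\Phi^L$ and is harmonic. So the measure $\chi\Delta w_L$ is carried by $Z_L(\beta)$, where $v_L\le0$. By \eqref{green},
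\[
\int\Phi\,\Delta(\chi v_L)\le\int w_L\,\Delta(\chi v_L)+C_\chi\eta\le C_\chi\eta .
\]
Letting $L\to\infty$ and then $\eta\to0$, we obtain
\[
2\pi\int\chi v\,d\sigma=\int\Phi\,\Delta(\chi v)\le0.
\]
Since $\chi$ is arbitrary and $\sigma(\mathcal E)=0$, the proof is complete.
\end{proof}

\subsection{The resolvent in $\mathcal U$}
In this subsection $\Omega$ is either any bounded Lipschitz domain in $\R^2$, or a convex polyhedron in $\R^3$, or a convex $C^2$ domain in $\R^3$ with positive Gauss curvature. The matrix $T_L$ may have eigenvalues in $\mathcal U$, and we need to control their number and their effect.

\begin{lemma}\label{few}
If $(\lambda,\mu)$ is admissible, then there are $c,C>0$ such that, for all large $L$, at most $CL$ singular values of $T_L^\mu-\lambda$ are less than $c$.
\end{lemma}

\begin{proof}
Call a point $x\in\Lambda_L$ \emph{$r$-flat} if, in the ball of radius $r$ about $x$, the set $\Lambda_L$ coincides with a set of the form $H=\{y\in\Z^d:y\cdot\nu<a\}$.

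{\bf Step 1.} We show that, for fixed $r$, all but $O(L)$ points are $r$-flat.

Only points within distance $r$ of the boundary can fail to be $r$-flat, which settles the case $d=2$. For a polyhedron, such points lie within distance $Cr$ of an edge. In the remaining case, let $\nu$ be the normal at the boundary point nearest to $x$. Then
\[
|\tau_L(x+k)-\tau_L(x)-k\cdot\nu|\le C_1/L\quad\mbox{for }|k|\le r,
\]
with $C_1=C_1(r,\Omega)$. If $|k\cdot\nu|>2C_1/L$ for all $k\in\Z^3$ with $0<|k|\le2r$, then $\tau_L(y)$ and $y\cdot\nu$ order the lattice points $y$ of the ball in the same way, and $x$ is $r$-flat. Otherwise $\nu$ is within distance $O(1/L)$ of one of finitely many great circles. The Gauss map is a $C^1$ diffeomorphism, so $x$ is then within bounded distance of one of finitely many curves of length $O(L)$.

{\bf Step 2.} We treat half-spaces.

Write $h_\mu-\lambda=e^\phi$, where $\phi$ is smooth. Given $H$, let $\phi_+$ and $\phi_-$ be the parts of the Fourier series of $\phi$ with $k\cdot\nu\ge0$ and $k\cdot\nu<0$. The convolutions with symbols $e^{\pm\phi_-}$ preserve $l^2(H)$, and those with symbols $e^{\pm\phi_+}$ preserve $l^2(\Z^d\setminus H)$. So the compression of $P$ to $H$ is the product of the compressions of $e^{\phi_+}$ and $e^{\phi_-}$, and these are inverted by the compressions of $e^{-\phi_+}$ and $e^{-\phi_-}$. Hence
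\[
\|1_HPu\|\ge c_0\|u\|\quad\mbox{for }u\in l^2(H),\qquad c_0:=\exp\Big(-\sum_k|\hat\phi(k)|\Big).
\]

{\bf Step 3.} We localize.

Let $A=T_L^\mu-\lambda$. Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\chi(\cdot-j)^2=1$, and put $\chi_j(x)=\chi(x/s-j)$ and $r=2\sqrt d\,s+\kappa$. If $u$ is supported on $r$-flat points, Step 2 applies to each $\chi_ju$, and so
\[
c_0^2\|u\|^2\le\sum_j\|A\chi_ju\|^2\le2\|Au\|^2+2\sum_j\|[A,\chi_j]u\|^2\le2\|Au\|^2+Cs^{-2}\|u\|^2,
\]
with $C$ independent of $s$. For a fixed large $s$ we get $\|Au\|\ge\frac12c_0\|u\|$ on a subspace which, by Step 1, has codimension $O(L)$.
\end{proof}

\begin{proposition}\label{out}
For each compact $\mathcal K\subset\mathcal U$ there is $C$ with the following property. For all large $L$ there is a monic polynomial $q_L$ of degree at most $CL$, whose zeros are eigenvalues of $T_L$, such that $q_L(\lambda)(\lambda-T_L)^{-1}$ is holomorphic near $\mathcal K$ and has norm at most $e^{CL}$ on $\mathcal K$.
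\end{proposition}

\begin{proof}
By Lemmas \ref{adm} and \ref{dom}, the admissible pairs with $\lambda\in\mathcal U$ form an open set with nonempty convex fibres over $\mathcal U$. This set is therefore connected. Choose a compact connected subset $\mathcal V$ whose projection contains $\mathcal K$ and which contains $z_*=(\rho,0)$.

For $z=(\lambda,\mu)\in\C^{1+d}$ let $A(z)=T_L^\mu-\lambda$, where \eqref{tilt} is now used with complex $\mu$. This matrix is holomorphic in $z$, and locally Lipschitz uniformly in $L$. By Lemma \ref{few} and compactness, there are $c,r\in(0,1)$ and $C$ such that, for $z_0\in\mathcal V$ and large $L$, the matrix $A(z_0)$ has at most $CL$ singular values less than $4c$, and $\|A(z)-A(z_0)\|\le c$ on the ball $\mathbb B(z_0,r)$. Define
\[
\Theta(z):=\sum_j\log^+\big(c/s_j(A(z))\big),
\]
where the $s_j$ are the singular values in increasing order.

{\bf Step 1.} We show that on $\mathbb B(z_0,r)$ there is a holomorphic function $D$ with
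\begin{equation}\label{D}
e^{-\Theta-CL}\le|D|\le e^{-\Theta+CL}\le e^{CL}.
\end{equation}

Raising the small singular values of $A(z_0)$ to $4c$ gives a constant matrix $F$, of norm at most $4c$ and rank $m\le CL$, such that $\|(A+F)^{-1}\|\le1/(3c)$ on the ball. Put
\[
S:=A(A+F)^{-1}=I-F(A+F)^{-1},\qquad D:=\det S.
\]
The matrix $S$ is bounded, at most $m$ of its singular values are less than $1$, and at most $m$ are greater than $1$. Moreover $3c\,s_j(S)\le s_j(A)\le Cs_j(S)$, and $s_j(A)\ge3c$ for $j>m$. Hence both $|D|$ and $e^{-\Theta}$ agree with $\prod_{j\le m}s_j(A)$ up to factors $e^{\pm CL}$.

{\bf Step 2.} We show that, for each $z_0\in\mathcal V$ and $r'\in(0,r/4)$,
\begin{equation}\label{good}
\inf_{\mathbb B(z_0,r')}\Theta=O(L).
\end{equation}

This holds at $z_*$, since $\Theta(z_*)=0$. Suppose that it holds at a point of $\mathcal V$ within distance $r/8$ of $z_0$. Then $\log|D(z')|\ge-CL$ at some point $z'\in\mathbb B(z_0,r/4)$. By subharmonicity and \eqref{D}, the mean of $\Theta$ over $\mathbb B(z',r/2)$ is $O(L)$. This ball contains $\mathbb B(z_0,r')$ and $\Theta\ge0$, so \eqref{good} holds at $z_0$. Since $\mathcal V$ is connected, it holds at every point of $\mathcal V$.

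{\bf Step 3.} We construct $q_L$.

Let $z_0=(\lambda_0,\mu_0)\in\mathcal V$. By Step 2 there is $(\lambda_1,\mu_1)\in\mathbb B(z_0,r/100)$ at which $|D|\ge e^{-CL}$. By Jensen's formula, $D_1:=D(\cdot,\mu_1)$ has at most $CL$ zeros in $|\lambda-\lambda_0|\le r/4$, and they are eigenvalues of $T_L$. Let $q$ be the monic polynomial with these zeros. The maximum principle on $|\lambda-\lambda_0|\le r/2$ gives $|D_1/q|\le e^{CL}$, and we also have $|D_1/q|\ge e^{-CL}$ at $\lambda_1$. By Harnack's inequality, $|D_1/q|\ge e^{-CL}$ for $|\lambda-\lambda_0|<r/8$. On this disc, by \eqref{tilt} and \eqref{D},
\[
\|(\lambda-T_L)^{-1}\|\le e^{CL}\|A(\lambda,\mu_1)^{-1}\|\le e^{CL+\Theta(\lambda,\mu_1)}\le\frac{e^{CL}}{|D_1(\lambda)|}\le\frac{e^{CL}}{|q(\lambda)|}.
\]
In particular, the singularities of $q(\lambda)(\lambda-T_L)^{-1}$ in the disc are removable. Cover $\mathcal K$ by finitely many such discs, and let $q_L$ be the product of the corresponding polynomials $q$.
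\end{proof}

\section{Convergence of GMRES for \eqref{T}}

\subsection{Proof of Theorem \ref{key}}
Let $n=\lfloor tL\rfloor$, $\deg p\le n$ and $\|p\|_\Sigma=1$. For $|\lambda|\le\rho$ we have
\[
p(T_L)-p(\lambda)=(T_L-\lambda)\,\frac1{2\pi i}\oint_{|z|=\rho+1}\frac{p(z)}{z-\lambda}(z-T_L)^{-1}dz .
\]
By \eqref{BW}, the last factor has norm at most $e^{C_tL}$, where $C_t$ does not depend on $p$, $\lambda$ or $L$. Set $\beta=C_t+4\epsilon$ and $Z=Z_L(\beta)$.

For large $L$, Proposition \ref{norming} shows that $Z$ has more than $n$ points. Let $\lambda_0,\dots,\lambda_n\in Z$ maximize the modulus of the Vandermonde determinant. Their Lagrange polynomials are bounded by $1$ on $Z$, and so
\[
\max_j|p(\lambda_j)|\ge\frac{\|p\|_Z}{n+1}\ge\frac{e^{-\epsilon L}}{n+1}.
\]
Choose unit vectors $y_j$ with $\|y_j^*(T_L-\lambda_j)\|\le e^{-\beta L}$. They depend neither on $p$ nor on $b_L$, and the probability that $|y_j^*b_L|<e^{-\epsilon L}$ is at most $C\sqrt Ne^{-\epsilon L}$. By the Borel--Cantelli lemma, almost surely $|y_j^*b_L|\ge e^{-\epsilon L}$ for all $j$ and all large $L$. For such $L$, and simultaneously for all $p$,
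\[
\|p(T_L)b_L\|\ge\max_j|y_j^*p(T_L)b_L|\ge\frac{e^{-2\epsilon L}}{n+1}-e^{-4\epsilon L}\ge e^{-3\epsilon L}.
\]
Since $\epsilon$ is arbitrary, the theorem follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
By ${\bf(h_+)}$, $\re(e^{i\alpha}h_\mu)\ge c$ for some $c>0$. For every $\lambda$ in the half-plane $\re(e^{i\alpha}\lambda)<c$, the pair $(\lambda,\mu)$ is admissible and $\lambda$ lies outside the numerical range of $T_L^\mu$. Hence $0\in\mathcal U$, $g(0)>0$, and all eigenvalues of $T_L$ have modulus at least $c$.

{\bf Step 1.} We prove the lower bound in \eqref{two}.

If $p(0)=1$ and $\deg p\le n$, then $\|p\|_\Sigma\ge e^{-ng(0)}$ by \eqref{BW}. So the lower bound follows from Theorem \ref{key}.

{\bf Step 2.} We prove the upper bound, for all $n$.

We may assume that $\epsilon<g(0)$. Choose a regular value $\epsilon'\in(0,\epsilon)$ of $g$. The compact set $\{g\le\epsilon'\}$ has a smooth boundary $\gamma$, and the Green function of its complement is $g-\epsilon'$. The Bernstein--Walsh inequality is asymptotically sharp \cite[Theorem 5.5.7]{Ra}, so there are polynomials $p_m$ with
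\[
\deg p_m\le m,\qquad p_m(0)=1,\qquad\|p_m\|_\gamma\le Ce^{-m(g(0)-\epsilon)}\quad\mbox{for all }m\ge0.
\]
Take $\rho'>\rho$ such that $\gamma\subset\{|\lambda|<\rho'\}$, and let $q_L$ be given by Proposition \ref{out} with $\mathcal K=\{g\ge\epsilon',\ |\lambda|\le\rho'\}$. Its zeros have modulus at least $c$, so $|q_L(0)|\ge e^{-CL}$.

If $n\le\deg q_L$, the bound follows from $\psi_n\le1$. Otherwise let $p=p_mq_L/q_L(0)$ with $m=n-\deg q_L$. Since $p(\lambda)(\lambda-T_L)^{-1}$ is holomorphic near $\mathcal K$, we may move the contour in Cauchy's formula from $|\lambda|=\rho'$ to $\gamma$, and we obtain
\[
\psi_n\le\Big\|\frac1{2\pi i}\oint_\gamma p(\lambda)(\lambda-T_L)^{-1}d\lambda\Big\|\le e^{CL}\|p_m\|_\gamma\le e^{-n(g(0)-\epsilon)+C_\epsilon L}.
\]
This proves \eqref{two}, and the statement about the limits follows by letting $L\to\infty$, then $t\to\infty$, and then $\epsilon\to0$. Note that Step 2 did not use the irrationality of the normals. \hfill$\Box$

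\subsection{Two examples}\mbox{}\smallskip

{\bf Example 1.} Second-order upwind differences for a convection-diffusion operator give
\[
h(z)=\sum_{j=1}^d\Big[\varepsilon(2-z_j-z_j^{-1})+\frac{w_j}2(3-4z_j+z_j^2)\Big],\qquad\varepsilon>0,\quad w_j\ge0,\quad w\ne0.
\]
Here $0$ is interior to $\mathcal N$ and $\mathcal N\ne-\mathcal N$, so ${\bf(h)}$ holds. For $\theta\in[-\pi,\pi]^d$ and small $s>0$,
\[
\re h_{-sw}(\theta)\ge(c-Cs)|\theta|^2+s|w|^2-Cs^2>0,
\]
so ${\bf(h_+)}$ holds as well. Thus Theorem \ref{main} applies on discs and balls, and it gives a convergence factor less than $1$, although $0$ belongs to the range of the symbol on the unit torus.\medskip

{\bf Example 2.} Let $d=2$ and
\[
h(z)=\tfrac52-(z_1+z_1^{-1})-\tfrac15(z_1-z_1^{-1})(z_2+z_2^{-1}).
\]
On the unit torus, $h=\frac52-2\cos\theta_1-\frac45i\sin\theta_1\cos\theta_2$, so ${\bf(h_+)}$ holds. If $h_\mu=q(f)$ with $f$ real, then $\deg q=1$, because the vertex $(1,1)$ of $\mathcal N$ is a primitive vector. All nonzero products $a_ka_{-k}$ with $k\ne0$ would then have the same argument. But they take the values $1$ and $-1/25$, so ${\bf(h)}$ holds.

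The substitution $(z_1,z_2)\mapsto(z_1^{-1},-z_2^{-1})$ preserves $h$. Hence $R$ is even in $\mu$, and $\Phi=R(\cdot,0)$. So $\Sigma$ is the range of $h$ on the unit torus, which is the filled ellipse with centre $\frac52$ and semi-axes $2$ and $\frac45$. On every domain satisfying ${\bf(\Omega)}$ the convergence factor is therefore
\[
e^{-g(0)}=\frac{2+\frac45}{\frac52+\sqrt{\frac{25}4-4+\frac{16}{25}}}=\frac23 .
\]

Now let $\Omega=(0,1)^2$. The sine transform in the second variable splits $T_L$ into tridiagonal blocks with diagonal $\frac52$ and off-diagonals $-1\pm\frac25\cos\theta_2$. Each block is similar to a symmetric matrix with spectrum in $[\frac12,\frac92]$, through a diagonal matrix with condition number at most $(7/3)^{L/2}$. Chebyshev polynomials give
\[
\psi_n\le2\,(7/3)^{L/2}\,2^{-n}.
\]
So the factor on this square is at most $\frac12$. It becomes $\frac23$ when the square is rotated by any angle with irrational tangent, however small.

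\begin{thebibliography}{99}

\bibitem{BK} B. Beckermann and A. B. J. Kuijlaars, Superlinear convergence of conjugate gradients, SIAM J. Numer. Anal. 39 (2001), 300--329.

\bibitem{BT} E. Bedford and B. A. Taylor, Plurisubharmonic functions with logarithmic singularities, Ann. Inst. Fourier 38 (1988), 133--171.

\bibitem{Bod} A. Bodin, Reducibility of rational functions in several variables, Israel J. Math. 164 (2008), 333--347.

\bibitem{Bo} D. W. Boyd, Uniform approximation to Mahler's measure in several variables, Canad. Math. Bull. 41 (1998), 125--128.

\bibitem{CIKM} S. L. Campbell, I. C. F. Ipsen, C. T. Kelley and C. D. Meyer, GMRES and the minimal polynomial, BIT 36 (1996), 664--675.

\bibitem{CS} F. Chen and K. M. Soodhalter, Constraints on admissible behavior of GMRES applied to tridiagonal Toeplitz systems, arXiv:2609.24751.

\bibitem{Co} L. A. Coburn, Weyl's theorem for nonnormal operators, Michigan Math. J. 13 (1966), 285--288.

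\bibitem{DTT} T. A. Driscoll, K.-C. Toh and L. N. Trefethen, From potential theory to matrix iterations in six steps, SIAM Rev. 40 (1998), 547--578.

\bibitem{Em} M. Embree, How descriptive are GMRES convergence bounds?, arXiv:2209.01231.

\bibitem{Er} O. G. Ernst, Residual-minimizing Krylov subspace methods for stabilized discretizations of convection-diffusion equations, SIAM J. Matrix Anal. Appl. 21 (2000), 1079--1101.

\bibitem{GPS} A. Greenbaum, V. Pt\'ak and Z. Strako\v s, Any nonincreasing convergence curve is possible for GMRES, SIAM J. Matrix Anal. Appl. 17 (1996), 465--469.

\bibitem{GT} A. Greenbaum and L. N. Trefethen, GMRES/CR and Arnoldi/Lanczos as matrix approximation problems, SIAM J. Sci. Comput. 15 (1994), 359--368.

\bibitem{HL} H. Helson and D. Lowdenslager, Prediction theory and Fourier series in several variables, Acta Math. 99 (1958), 165--202.

\bibitem{Hi} I. I. Hirschman, Jr., The spectra of certain Toeplitz matrices, Illinois J. Math. 11 (1967), 145--159.

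\bibitem{Ho} L. H\"ormander, Notions of Convexity, Birkh\"auser, Boston, 1994.

\bibitem{Ki} C. O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978), 137--148.

\bibitem{LZ} R.-C. Li and W. Zhang, The rate of convergence of GMRES on a tridiagonal Toeplitz linear system, Numer. Math. 112 (2009), 267--293.

\bibitem{LS1} J. Liesen and Z. Strako\v s, Convergence of GMRES for tridiagonal Toeplitz matrices, SIAM J. Matrix Anal. Appl. 26 (2004), 233--251.

\bibitem{LS} J. Liesen and Z. Strako\v s, GMRES convergence analysis for a convection-diffusion model problem, SIAM J. Sci. Comput. 26 (2005), 1989--2009.

\bibitem{PR} M. Passare and H. Rullg\aa rd, Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope, Duke Math. J. 121 (2004), 481--507.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, Limit Operators and Their Applications in Operator Theory, Birkh\"auser, Basel, 2004.

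\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{SS} Y. Saad and M. H. Schultz, GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems, SIAM J. Sci. Statist. Comput. 7 (1986), 856--869.

\bibitem{ScS} P. Schmidt and F. Spitzer, The Toeplitz matrices of an arbitrary Laurent polynomial, Math. Scand. 8 (1960), 15--38.

\bibitem{WSW} H.-Y. Wang, F. Song and Z. Wang, Amoeba formulation of non-Bloch band theory in arbitrary dimensions, Phys. Rev. X 14 (2024), 021011.

\bibitem{XXH} Z.-Y. Xing, Y. Xiong and H. Hu, Geometry-adaptive formulation of non-Bloch bands in arbitrary dimensions and spectral instability, Commun. Phys. 9 (2026), 127.

\bibitem{ZYF} K. Zhang, Z. Yang and C. Fang, Universal non-Hermitian skin effect in two and higher dimensions, Nat. Commun. 13 (2022), 2496.

\end{thebibliography}
\end{document}
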